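\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\KE}{\omega_{\mathrm{KE}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal positivity of $K_M$]{On the optimal positivity of the canonical line bundle under negative holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a compact K\"ahler manifold with holomorphic sectional curvature at most $-\kappa<0$. We prove a sharp form of the ampleness of its canonical line bundle. The K\"ahler-Einstein metric is bounded below by $\kappa\omega$, and every $k$-dimensional subvariety $V$ satisfies $K_M^k.V\geq ((k+1)\kappa/4\pi)^k\int_V\omega^k$. These constants are optimal in every dimension and for every $k$. They follow from a single pointwise inequality, in which equality at one point characterizes ball quotients. The same inequality removes the rank-dependent loss from the distance estimate in Royden's Schwarz lemma.
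\end{abstract}

\maketitle

\section{Introduction}
The sign of the holomorphic sectional curvature $H$ of a K\"ahler metric does not determine the sign of its Ricci tensor. On a compact manifold $M$, negativity of $H$ nevertheless forces the canonical line bundle $K_M$ to be ample. Heier, Lu and Wong \cite{HLW} proved this for projective threefolds, Wu and Yau \cite{WY} for all projective manifolds, and Tosatti and Yang \cite{TY} for all compact K\"ahler manifolds. The hypothesis has since been weakened to quasi-negativity by Diverio and Trapani \cite{DT} and Wan \cite{Wan}, and to Kobayashi hyperbolicity by OpenAI \cite{OAI} and Qin and Tian \cite{QT}.\par
In this paper we strengthen the conclusion, by determining how positive $K_M$ has to be. Let $n=\dim M$, and let $\omega$ be a K\"ahler metric with $H\leq-\kappa<0$. Let $\KE\in 2\pi c_1(K_M)$ be the K\"ahler-Einstein metric, and let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $\omega$ with respect to $\KE$. The known estimate is Royden's Schwarz lemma \cite{Royden}, on which \cite{WY} rests:
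\begin{equation}\label{royden}
\lambda_1+\dots+\lambda_n\leq \frac{2n}{(n+1)\kappa}.
\end{equation}
It gives a sharp bound for the volume form, which Zhang \cite{Zhang} and Qin and Tian \cite{QT} have extended to hyperbolic manifolds. For the metric itself it only gives $\KE\geq\frac{n+1}{2n}\kappa\,\omega$, and it loses a constant on every proper subvariety. Our main theorem removes this loss.

\begin{theorem}\label{mthm}
Let $(M,\omega)$ be a compact K\"ahler manifold of dimension $n$ with $H\leq-\kappa<0$. Then $K_M$ is ample, and at every point of $M$
\begin{equation}\label{main_ineq}
\int_0^{1/\lambda_1}\prod_{i=1}^n(1-t\lambda_i)\,dt\ \geq\ \frac\kappa2 .
\end{equation}
Equality holds at some point if and only if $H\equiv-\kappa$, in which case $M$ is a ball quotient. Moreover,
\begin{equation}\label{sums}
\lambda_1+\dots+\lambda_k\leq\frac{2k}{(k+1)\kappa}\qquad(1\leq k\leq n),
\end{equation}
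and in particular $\KE\geq\kappa\,\omega$. The constant in \eqref{sums} is optimal for every $n$ and $k$.
\end{theorem}

The ampleness is quoted from \cite{WY,TY}, and the case $k=n$ of \eqref{sums} is \eqref{royden}. What is new is \eqref{main_ineq}, together with \eqref{sums} for $k<n$. As a consequence, we obtain the best lower bounds for all the intersection numbers in the Nakai-Moishezon criterion.

\begin{theorem}\label{nakai_thm}
Let $(M,\omega)$ be as in Theorem \ref{mthm}, and let $V\subset M$ be an irreducible subvariety of dimension $k\geq1$. Then for $1\leq j\leq k$,
\begin{equation*}
K_M^k.V\ \geq\ \left(\frac{(k+1)\kappa}{4\pi}\right)^{j}K_M^{k-j}.[\omega]^j.V ,
\end{equation*}
with equality if and only if $V=M$ and $H\equiv-\kappa$. If $n\geq2$, the class $2\pi c_1(K_M)-\kappa[\omega]$ is K\"ahler. None of these constants can be increased, for any $n$, $k$ and $j$.
\end{theorem}

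Our method is to replace the trace in the Chern-Lu formula by a nonlinear function $\Lambda$ of the eigenvalues, namely the reciprocal of twice the integral in \eqref{main_ineq}. We show that $\Lambda$ satisfies, in every dimension, the differential inequality that Ahlfors \cite{Ahlfors} used in dimension one. The gradient of $\Lambda$ has a special form, which allows the curvature term to be written as an average of holomorphic sectional curvatures. The computation is local and also gives a general Schwarz lemma.

\begin{theorem}\label{schwarz_thm}
Let $(M,\theta)$ be a complete K\"ahler manifold of dimension $n$ with $\Ric\theta\geq-a\theta$, where $a\geq0$. Let $(N,\omega)$ be a K\"ahler manifold with $H\leq-\kappa<0$, and let $f:M\to N$ be holomorphic. Denote by $\lambda_1\geq\dots\geq\lambda_n$ the eigenvalues of $f^*\omega$ with respect to $\theta$. Then, wherever $df\neq0$,
\begin{equation}\label{schwarz_ineq}
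a\int_0^{1/\lambda_1}\prod_{i=1}^n(1-t\lambda_i)\,dt\ \geq\ \frac\kappa2 .
\end{equation}
Consequently $\lambda_1+\dots+\lambda_k\leq\frac{2k}{k+1}\frac a\kappa$ for all $k$, and $f^*\omega\leq\frac a\kappa\,\theta$. If equality holds in \eqref{schwarz_ineq} at one point, then $f$ is totally geodesic, the non-zero $\lambda_i$ are constant and equal, and $H=-\kappa$ on the image of $df$.
\end{theorem}

Yau \cite{Yau_Schwarz} proved $f^*\omega\leq\frac a\kappa\theta$ under the stronger assumption that the bisectional curvature of $N$ is at most $-\kappa$. Under our assumption, Royden \cite{Royden} obtained it with the additional factor $\frac{2r}{r+1}$, where $r$ is the rank of $f$. Ni \cite{Ni} bounded $\lambda_1+\dots+\lambda_k$ in terms of a lower bound for the $k$-Ricci curvature of $\theta$; see also \cite{PSR}. For $k<n$, the Einstein equation provides no such bound. Equality in the earlier Schwarz lemmas is studied in \cite{CN,Rigid}.\par
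In Section \ref{limits} we show that no larger function than $\Lambda$ satisfies Ahlfors' inequality, and that the natural linear strengthening of \eqref{schwarz_ineq} is false. Our proof uses the K\"ahler symmetries of the curvature of $\omega$. We do not know whether \eqref{main_ineq} holds for hermitian metrics.

\section{Differential geometric background}\label{backgr}
All manifolds are connected. For a K\"ahler metric $\omega=\sqrt{-1}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j$, we put
\begin{equation*}
R_{i\bar jk\bar l}=-\frac{\partial^2g_{i\bar j}}{\partial z_k\partial\bar z_l}+\sum_{p,q}g^{p\bar q}\frac{\partial g_{i\bar q}}{\partial z_k}\frac{\partial g_{p\bar j}}{\partial\bar z_l},\qquad H(\xi)=\frac{R(\xi,\bar\xi,\xi,\bar\xi)}{|\xi|^4},
\end{equation*}
as well as $\Ric\omega=-\ddb\log\det(g_{i\bar j})$ and $\Delta=\sum g^{i\bar j}\partial_i\partial_{\bar j}$. Our $H$ is half of that in \cite{HLW}. If $H\equiv-\kappa$ in dimension $n$, then $\Ric\omega=-\frac{n+1}2\kappa\,\omega$.\par
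We use the following combination of \cite{WY,TY} with the theorem of Aubin and Yau \cite{Aubin,Yau}.

\begin{theorem}\label{wy_thm}
A compact K\"ahler manifold with $H<0$ has ample canonical line bundle, and it carries a unique K\"ahler metric $\KE$ with $\Ric\KE=-\KE$.
\end{theorem}

Now let $f:(M,\theta)\to(N,\omega)$ be a holomorphic map of K\"ahler manifolds. The symbols $\Delta$ and $\Ric_{i\bar j}$ refer to $\theta$, while $R$ and $H$ refer to $\omega$. Fix $p\in M$ and a unitary basis $e_1,\dots,e_n$ at $p$ in which $f^*\omega=\diag(\lambda_1,\dots,\lambda_n)$. Extend it to a unitary frame near $p$ by parallel transport along the geodesics issuing from $p$. Write $f_i=df(e_i)$ and $f_{ij}=(\nabla_{e_j}df)(e_i)$. We need the Chern-Lu formula \cite{Chern,Lu} before the sum over $i$ is taken.

\begin{lemma}\label{chern_lu}
At $p$, we have $e_j|f_i|^2=\langle f_{ij},f_i\rangle$ and
\begin{equation*}
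\Delta|f_i|^2=\sum_j|f_{ij}|^2+\Ric_{i\bar i}\lambda_i-\sum_jR(f_i,\bar f_i,f_j,\bar f_j).
\end{equation*}
\end{lemma}
\begin{proof}
The covariant derivative and the rough Laplacian of $e_i$ vanish at $p$. Hence $\Delta|f_i|^2$ is the $(i,\bar i)$ component of $\frac12\sum_j(\nabla_j\nabla_{\bar j}+\nabla_{\bar j}\nabla_j)$ applied to the tensor $\langle df,df\rangle$. Since $\nabla_{\bar j}df=0$, we obtain the first formula and
\begin{equation*}
\Delta|f_i|^2=\sum_j|f_{ij}|^2+\operatorname{Re}\sum_j\langle(\nabla_{\bar j}\nabla_jdf)(e_i),f_i\rangle .
\end{equation*}
The Ricci identity on $T^*M\otimes f^*TN$ gives
\begin{equation*}
\sum_j(\nabla_{\bar j}\nabla_jdf)(e_i)=\sum_l\Ric_{i\bar l}f_l-\sum_jR(f_j,\bar f_j)f_i .
\end{equation*}
It remains to note that $\langle f_l,f_i\rangle=\lambda_i\delta_{il}$ at $p$.
\end{proof}

Berger \cite{Berger} and Royden \cite{Royden} control the sum over $i$ of the curvature terms by averaging $H$. If a quadratic weight is inserted in the average, one controls certain weighted sums as well.

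\begin{lemma}\label{average}
Let $T_{i\bar jk\bar l}$ be a tensor on $\CC^n$ with the symmetries of a K\"ahler curvature tensor, such that $T(\xi,\bar\xi,\xi,\bar\xi)\leq0$ for all $\xi$. Let $w_i=c+u_i$, where $c>0$, $u_i\geq0$ and $\sum_iu_i=2c$. Then
\begin{equation*}
\sum_{i,j}w_iT_{i\bar ij\bar j}\leq0,
\end{equation*}
with equality only if $T=0$.
\end{lemma}
\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent standard complex Gaussian variables, so that $\EE|\xi_i|^{2s}=s!$. Averaging over their phases turns $T(\xi,\bar\xi,\xi,\bar\xi)$ into
\begin{equation*}
\sum_iT_{i\bar ii\bar i}|\xi_i|^4+2\sum_{i\neq j}T_{i\bar ij\bar j}|\xi_i|^2|\xi_j|^2 .
\end{equation*}
We have $\EE(|\xi_m|^2|\xi_i|^4)=2+4\delta_{im}$, and $\EE(|\xi_m|^2|\xi_i|^2|\xi_j|^2)=1+\delta_{im}+\delta_{jm}$ for $i\neq j$. Therefore
\begin{equation*}
\EE\left(|\xi_m|^2\,T(\xi,\bar\xi,\xi,\bar\xi)\right)=2\sum_{i,j}T_{i\bar ij\bar j}+4\sum_jT_{m\bar mj\bar j}.
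\end{equation*}
Multiplying by $u_m$ and summing over $m$ gives
\begin{equation*}
4\sum_{i,j}w_iT_{i\bar ij\bar j}=\EE\Big(\sum_mu_m|\xi_m|^2\cdot T(\xi,\bar\xi,\xi,\bar\xi)\Big)\leq0 .
\end{equation*}
The weight $\sum u_m|\xi_m|^2$ is positive almost everywhere. Thus equality forces $T(\xi,\bar\xi,\xi,\bar\xi)\equiv0$, and then $T=0$ by polarization.
\end{proof}

Finally, a continuous function $v$ satisfies $\Delta v\geq h$ at $p$ {\it in the barrier sense} if there is a smooth function $\tilde v\leq v$ near $p$ with $\tilde v(p)=v(p)$ and $\Delta\tilde v(p)\geq h(p)$.

\begin{lemma}\label{strong}
Let $a,\kappa>0$, and let $0\leq u\leq a/\kappa$ be a continuous function on $M$. Assume that $\Delta\log u\geq\kappa u-a$ in the barrier sense on $\{u>0\}$. If $u=a/\kappa$ at one point, then $u\equiv a/\kappa$.
\end{lemma}
\begin{proof}
The function $v=\log(\kappa u/a)\leq0$ satisfies $\Delta v\geq a(e^v-1)\geq av$. Hopf's strong maximum principle for $\Delta-a$ applies to barrier subsolutions, as in \cite{Calabi}. So the closed set $\{u=a/\kappa\}$ is open.
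\end{proof}

\section{Proof of Theorem \ref{mthm}}\label{proof_mthm}
The main work is to establish a differential inequality for the following function.

\begin{definition}
Let $A\neq0$ be a positive semi-definite hermitian matrix with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$. Put
\begin{equation*}
S(A)=\int_0^{1/\lambda_1}\det(I-tA)\,dt,\qquad\Lambda(A)=\frac1{2S(A)},\qquad\Lambda(0)=0.
\end{equation*}
\end{definition}
The function $\Lambda$ is continuous, homogeneous of degree one, and invariant under unitary conjugation. On an orthogonal projection of rank $k\geq1$ it takes the value $\frac{k+1}2$. The proof has five steps.\par

Step 1. We show that $\Lambda$ is convex. This is a case of Ball's extension \cite{Ball} of a theorem of Busemann \cite{Busemann}, and we recall the standard argument.

\begin{lemma}\label{convex}
$\Lambda(A+B)\leq\Lambda(A)+\Lambda(B)$ for all $A,B\geq0$.
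\end{lemma}
\begin{proof}
We may assume $A,B\neq0$. Let $D(A)=\prod_i\max(1-\lambda_i,0)$, so that $S(A)=\int_0^\infty D(tA)\,dt$. The function $\log D$ is concave on $\{A<I\}$. For $0<s<1$, define smooth increasing functions $x(s)$ and $y(s)$ by
\begin{equation*}
\int_0^{x}D(tA)\,dt=sS(A),\qquad\int_0^{y}D(tB)\,dt=sS(B).
\end{equation*}
Put $z=\frac{xy}{x+y}$, $\alpha=\frac y{x+y}$ and $\beta=1-\alpha$. Then $z(A+B)=\alpha\,xA+\beta\,yB$ and
\begin{equation*}
z'=\alpha^2x'+\beta^2y'\geq(\alpha x')^\alpha(\beta y')^\beta .
\end{equation*}
Since $x'D(xA)=S(A)$ and $y'D(yB)=S(B)$, it follows that
\begin{equation*}
D(z(A+B))\,z'\geq(\alpha S(A))^\alpha(\beta S(B))^\beta\geq\left(\frac1{S(A)}+\frac1{S(B)}\right)^{-1}.
\end{equation*}
The last inequality is the one between the weighted geometric and harmonic means. The integral of the left-hand side over $0<s<1$ is at most $S(A+B)$, which proves the lemma.
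\end{proof}

Step 2. We compute the supporting linear functions of $\Lambda$.

\begin{lemma}\label{weights}
Let $A=\diag(\lambda_1,\dots,\lambda_n)\neq0$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$. There are weights $w_i=c+u_i$ as in Lemma \ref{average} such that
\begin{enumerate}
\item[(i)] $\Lambda(B)\geq\sum_iw_iB_{i\bar i}$ for all $B\geq0$, with equality for $B=A$;
\item[(ii)] $\sum_iw_i\lambda_i(\lambda_i+\tr A)=2\Lambda(A)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(A)$, $S=S(A)$, $\tau=1/\lambda_1$, and
\begin{equation*}
P(t)=\prod_j(1-t\lambda_j),\qquad P_i(t)=\prod_{j\neq i}(1-t\lambda_j).
\end{equation*}
We shall use $P(0)=1$, $P(\tau)=0$, $\sum_i\lambda_iP_i=-P'$ and $P_i=P+t\lambda_iP_i$. Define
\begin{equation}\label{w_def}
w_i=2\Lambda^2\int_0^\tau tP_i\,dt,\qquad c=2\Lambda^2\int_0^\tau tP\,dt,\qquad u_i=2\Lambda^2\int_0^\tau t^2\lambda_iP_i\,dt .
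\end{equation}
Then $w_i=c+u_i$, $c>0$ and $u_i\geq0$. Integration by parts gives
\begin{equation*}
\sum_iu_i=-2\Lambda^2\int_0^\tau t^2P'\,dt=2c,\qquad\sum_iw_i\lambda_i=-2\Lambda^2\int_0^\tau tP'\,dt=2\Lambda^2S=\Lambda .
\end{equation*}
Similarly,
\begin{equation*}
\sum_iw_i\lambda_i^2=2\Lambda^2\int_0^\tau\sum_i\lambda_i(P_i-P)\,dt=2\Lambda^2(1-S\tr A)=2\Lambda^2-\Lambda\tr A .
\end{equation*}
This proves (ii) and the equality in (i).\par
Now let $B\geq0$ and $\varepsilon\geq0$. The function $D(t(A+\varepsilon B))$ vanishes for $t\geq\tau$. For $t<\tau$, its derivative at $\varepsilon=0$ is $-t\sum_iP_i(t)B_{i\bar i}$. As $D$ is Lipschitz on bounded sets, dominated convergence yields
\begin{equation}\label{derivative}
\lim_{\varepsilon\to0^+}\frac{\Lambda(A+\varepsilon B)-\Lambda(A)}\varepsilon=\sum_iw_iB_{i\bar i}.
\end{equation}
By Lemma \ref{convex}, each difference quotient is at most $\Lambda(B)$.
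\end{proof}

When $A$ is the projection onto the first $k$ coordinates, \eqref{w_def} gives $w_i=\frac{k+1}{2k}$ for $i\leq k$ and $w_i=\frac{k+1}{2(k+2)}$ for $i>k$. By (i), every $B\geq0$ with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ therefore satisfies
\begin{equation}\label{linear}
\sum_{i\leq k}\lambda_i+\frac k{k+2}\sum_{i>k}\lambda_i\ \leq\ \frac{2k}{k+1}\,\Lambda(B).
\end{equation}

Step 3. For a holomorphic map $f:(M,\theta)\to(N,\omega)$ of K\"ahler manifolds, let $\Lambda_f$ be the continuous function on $M$ obtained by applying $\Lambda$ to the matrix of $f^*\omega$ in a $\theta$-unitary frame.

\begin{proposition}\label{ahlfors}
Let $a,\kappa$ be real numbers. Assume that $df\neq0$ and $\Ric\theta\geq-a\theta$ at $p$, and that $H\leq-\kappa$ at $f(p)$. Then, in the barrier sense at $p$,
\begin{equation*}
\Delta\log\Lambda_f\geq\kappa\Lambda_f-a .
\end{equation*}
\end{proposition}
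\begin{proof}
Take the frame of Lemma \ref{chern_lu}, and let $w_i$ be the constants that Lemma \ref{weights} attaches to the matrix $A$ of $f^*\omega$ at $p$. By Lemma \ref{weights}(i), the smooth function $\psi=\sum_iw_i|f_i|^2$ satisfies $\psi\leq\Lambda_f$ near $p$, with equality at $p$. Consider the tensor
\begin{equation*}
T_{i\bar jk\bar l}=R(f_i,\bar f_j,f_k,\bar f_l)+\frac\kappa2\left(A_{i\bar j}A_{k\bar l}+A_{i\bar l}A_{k\bar j}\right).
\end{equation*}
Since $H\leq-\kappa$, it satisfies the hypotheses of Lemma \ref{average}. Moreover,
\begin{equation}\label{T_sum}
\sum_jT_{i\bar ij\bar j}=\sum_jR(f_i,\bar f_i,f_j,\bar f_j)+\frac\kappa2\lambda_i(\lambda_i+\tr A).
\end{equation}
Lemma \ref{chern_lu} and Lemma \ref{weights}(ii) now give the following identity at $p$:
\begin{equation}\label{identity}
\Delta\psi-\kappa\psi^2+a\psi=\sum_{i,j}w_i|f_{ij}|^2+\sum_iw_i\lambda_i(\Ric_{i\bar i}+a)+\Big(-\sum_{i,j}w_iT_{i\bar ij\bar j}\Big).
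\end{equation}
All three terms on the right are non-negative, the last one by Lemma \ref{average}. By the Cauchy-Schwarz inequality,
\begin{equation*}
|\partial\psi|^2=\sum_j\Big|\sum_iw_i\langle f_{ij},f_i\rangle\Big|^2\leq\psi\sum_{i,j}w_i|f_{ij}|^2 .
\end{equation*}
Hence $\Delta\log\psi=\Delta\psi/\psi-|\partial\psi|^2/\psi^2\geq\kappa\psi-a$ at $p$.
\end{proof}

Step 4. We treat the case of equality.

\begin{lemma}\label{equality}
Let $a,\kappa>0$. Assume that $\Ric\theta\geq-a\theta$, $H\leq-\kappa$ and $\Lambda_f\leq a/\kappa$ everywhere, and that $\Lambda_f=a/\kappa$ at one point. Then $\nabla df=0$, the non-zero $\lambda_i$ are constant and equal, and $H=-\kappa$ on the image of $df$.
\end{lemma}
\begin{proof}
By Proposition \ref{ahlfors} and Lemma \ref{strong}, $\Lambda_f\equiv a/\kappa$. For any point $p$, the function $\psi$ above thus has a local maximum at $p$, with value $a/\kappa$. The left-hand side of \eqref{identity} is then non-positive, so the three terms on the right vanish. As all $w_i$ are positive, we get $\nabla df=0$, $T=0$, and $\Ric_{i\bar i}=-a$ whenever $\lambda_i>0$.\par
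The equation $T=0$ says that $H=-\kappa$ on the image of $df$. Since $\nabla df=0$ everywhere, the eigenvalues $\lambda_i$ and the functions $|f_i|^2$ are constant. Lemma \ref{chern_lu} and \eqref{T_sum} now give $\frac\kappa2(\lambda_i+\tr A)=a$ whenever $\lambda_i>0$. So the non-zero $\lambda_i$ are equal.
\end{proof}

Step 5. Let $(M,\omega)$ be as in Theorem \ref{mthm}. By Theorem \ref{wy_thm}, $K_M$ is ample and $\KE$ exists. Let $f:(M,\KE)\to(M,\omega)$ be the identity, and take $a=1$. At a maximum point of $\Lambda_f$, Proposition \ref{ahlfors} gives $\kappa\Lambda_f\leq1$. Hence $\Lambda_f\leq1/\kappa$ on $M$, which is \eqref{main_ineq}. Inequality \eqref{sums} follows from \eqref{linear}. It is strict for $k<n$, because $\lambda_n>0$.\par
If equality holds in \eqref{main_ineq} at one point, then $H\equiv-\kappa$ by Lemma \ref{equality}, and so $M$ is covered by the ball. Conversely, if $H\equiv-\kappa$, then $\KE=\frac{n+1}2\kappa\,\omega$. Equality then holds in \eqref{main_ineq}, and in \eqref{sums} for $k=n$.\par
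It remains to prove optimality for $k<n$. By \cite{Borel}, there are compact ball quotients $(M_1,\omega_1)$ and $(M_2,\omega_2)$ of dimensions $k$ and $n-k$, with $H\equiv-1$. For $\varepsilon>0$, let
\begin{equation}\label{product}
M=M_1\times M_2,\qquad\omega=\omega_1+\varepsilon\omega_2 .
\end{equation}
If the two components of a unit vector $\xi$ have squared $\omega$-lengths $s$ and $1-s$, then
\begin{equation*}
H(\xi)=-s^2-\frac{(1-s)^2}\varepsilon\leq-\frac1{1+\varepsilon}.
\end{equation*}
So we can take $\kappa=\frac1{1+\varepsilon}$. On the other hand, $\KE=\frac{k+1}2\omega_1+\frac{n-k+1}2\omega_2$, and hence $\lambda_1+\dots+\lambda_k\geq\frac{2k}{k+1}$. Letting $\varepsilon\to0$ completes the proof of Theorem \ref{mthm}.\qed

\section{Proofs of Theorems \ref{nakai_thm} and \ref{schwarz_thm}}
\subsection{Intersection numbers: Proof of Theorem \ref{nakai_thm}}
At a smooth point of $V$, let $\mu_1,\dots,\mu_k$ be the eigenvalues of $\omega|_V$ with respect to $\KE|_V$. The trace of a hermitian form on a $k$-dimensional subspace is at most the sum of its $k$ largest eigenvalues. By Maclaurin's inequality and \eqref{sums},
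\begin{equation*}
\frac{\omega^j\wedge\KE^{k-j}|_V}{\KE^k|_V}\leq\left(\frac{\mu_1+\dots+\mu_k}k\right)^j\leq\left(\frac2{(k+1)\kappa}\right)^j .
\end{equation*}
Since $[\KE]=2\pi c_1(K_M)$, integration over $V$ gives the asserted inequality.\par
For $k<n$ the inequality is strict, because \eqref{sums} is. For $k=n$, equality forces equality in \eqref{sums}. Then $\Lambda_f=1/\kappa$ by \eqref{linear}, and so $H\equiv-\kappa$. The converse follows from $\KE=\frac{n+1}2\kappa\,\omega$.\par
If $n\geq2$, then $\lambda_1<1/\kappa$, so $\KE-\kappa\omega$ is a K\"ahler form. Finally, in the example \eqref{product} with $V=M_1\times\{q\}$, the ratio of the two sides of the inequality is $(1+\varepsilon)^j$. This proves optimality for $k<n$. The case $k=1$ also shows that the coefficient of $\kappa[\omega]$ in the K\"ahler class cannot be increased.\qed

\subsection{Complete manifolds: Proof of Theorem \ref{schwarz_thm}}
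We use the cut-off argument of Ahlfors and Yau \cite{Ahlfors,Yau_Schwarz}, in a form that allows barriers.

\begin{lemma}\label{cutoff}
Let $(M,\theta)$ be a complete K\"ahler manifold with Ricci curvature bounded below, and let $a\geq0$ and $\kappa>0$. If a continuous function $u\geq0$ satisfies $\Delta\log u\geq\kappa u-a$ in the barrier sense on $\{u>0\}$, then $u\leq a/\kappa$.
\end{lemma}
\begin{proof}
Fix a point $o$ with $u(o)>0$, let $r$ be the distance from $o$, and let $L\geq1$. The function $(L^2-r^2)^2u$ attains its maximum on $\{r\leq L\}$ at a point $q$ with $r(q)<L$ and $u(q)>0$. By Calabi's device \cite{Calabi} of replacing $r$ with an upper barrier, we may assume that $r^2$ is smooth at $q$. The Laplacian comparison theorem gives $\Delta r^2\leq CL$ there, with $C$ independent of $L$. Hence, at $q$,
\begin{equation*}
\kappa u-a\leq-2\Delta\log(L^2-r^2)=\frac{2\Delta r^2}{L^2-r^2}+\frac{2|\partial r^2|^2}{(L^2-r^2)^2}\leq\frac{C'L^3}{(L^2-r^2)^2}.
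\end{equation*}
It follows that $\kappa L^4u(o)\leq aL^4+C'L^3$. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schwarz_thm}]
Proposition \ref{ahlfors} and Lemma \ref{cutoff} give $\Lambda_f\leq a/\kappa$, which is \eqref{schwarz_ineq}. The remaining assertions follow from \eqref{linear} and Lemma \ref{equality}.
\end{proof}

Theorem \ref{schwarz_thm} has the following consequence for degenerate metrics.

\begin{corollary}
Let $M$ be a compact K\"ahler manifold with $K_M$ nef, and let $f$ be a holomorphic map from $M$ to a K\"ahler manifold $(N,\omega)$ with $H\leq-\kappa<0$. Then $2\pi c_1(K_M)-\kappa[f^*\omega]$ is nef.
\end{corollary}
\begin{proof}
Fix a K\"ahler form $\theta_0$ on $M$. For $t>0$, the class $2\pi c_1(K_M)+t[\theta_0]$ is K\"ahler. By \cite{Aubin,Yau}, it contains a metric $\theta_t$ with $\Ric\theta_t=-\theta_t+t\theta_0$. Theorem \ref{schwarz_thm} gives $\theta_t-\kappa f^*\omega\geq0$. Now let $t\to0$.
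\end{proof}

\section{Alternative estimates}\label{limits}
We do not claim that every solution of $\Lambda=a/\kappa$ is approached by the eigenvalues of maps as in Theorem \ref{schwarz_thm}. We prove instead that two natural ways of improving the estimate fail.

\subsection{Other functions of the eigenvalues}
Proposition \ref{ahlfors} is optimal for all values of the eigenvalues, in the following sense.

\begin{proposition}
Let $\Psi$ be a positive $C^2$ function on the positive definite hermitian $n\times n$ matrices, invariant under unitary conjugation. Assume that $\Delta\log\Psi(f^*\omega)\geq\Psi(f^*\omega)$ for every holomorphic immersion $f$ of an open subset of flat $\CC^n$ into the ball $(\BB^n,\omega)$ with $H\equiv-1$. Then $\Psi\leq\Lambda$.
\end{proposition}
\begin{proof}
Let $A=\diag(\lambda_i)>0$, $f(z)=(\sqrt{\lambda_i/2}\,z_i)_i$ and $Q=\sum\lambda_i|z_i|^2$. Then $f^*\omega$ has the potential $-2\log(1-Q/2)=Q+Q^2/4+\cdots$. At the origin, its matrix equals $A$, has vanishing first derivatives, and has Laplacian
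\begin{equation*}
Z(A)=\tfrac12\diag\big(\lambda_i(\lambda_i+\tr A)\big).
\end{equation*}
The assumption therefore says that $1/\Psi$ has derivative at most $-1$ along the flow of the vector field $Z$. By \eqref{derivative} and Lemma \ref{weights}(ii), the locally Lipschitz function $1/\Lambda$ has right derivative exactly $-1$ along this flow. Since $\Lambda$ is comparable to the trace, the flow line starting at $A$ exists precisely for the time $1/\Lambda(A)$. During that time $1/\Psi$ stays positive. Hence $1/\Psi(A)\geq1/\Lambda(A)$.
\end{proof}

\subsection{A linear estimate that fails}
Write $A\geq0$ as a non-negative combination of the projections onto its first $k$ eigenvectors. Lemma \ref{convex} then gives $\Lambda(A)\leq\frac12(\lambda_1+\tr A)$, with equality for multiples of projections. One might therefore hope to replace \eqref{schwarz_ineq} by the stronger inequality $\lambda_1+\sum_i\lambda_i\leq2a/\kappa$. This is false in dimension three.

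\begin{proposition}
There is a bounded pseudoconvex domain in $\CC^3$, with complete K\"ahler-Einstein metric $\theta=-\Ric\theta$, and a holomorphic map from it to the ball $\BB^2$ with $H\equiv-1$, such that $\lambda_1+\sum_i\lambda_i>2$ at some point.
\end{proposition}
\begin{proof}
Let $z=(x,y)\in\BB^2$, $\varphi_\BB=\log9-3\log(1-|z|^2)$ and $\theta_\BB=\ddb\varphi_\BB$. The metric $\frac23\theta_\BB$ has $H\equiv-1$. For a smooth function $\rho$ on $\BB^2$, put $q=|w|^2e^{\rho(z)}$ and
\begin{equation*}
\Omega(\rho)=\{(z,w)\in\BB^2\times\CC:q<1\},\qquad\Phi_\rho=\varphi_\BB+\log\frac{2e^\rho}{(1-q)^2}.
\end{equation*}
With $\eta=dw+w\,\partial\rho$ and $\beta_\rho=\theta_\BB+\frac{1+q}{1-q}\ddb\rho$, a direct computation gives
\begin{equation}\label{hartogs}
\ddb\Phi_\rho=\beta_\rho+\frac{2e^\rho}{(1-q)^2}\sqrt{-1}\,\eta\wedge\bar\eta,\qquad\det\big((\Phi_\rho)_{i\bar j}\big)=e^{\Phi_\rho}\,\frac{\beta_\rho^2}{\theta_\BB^2}.
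\end{equation}
We shall use the functions
\begin{equation*}
\rho_0=-\log(1-|y|^2),\qquad b=1-\frac{|x|^2}{1-|y|^2},\qquad\rho_1=\rho_0+b .
\end{equation*}
Here $\rho_0\geq0$ is plurisubharmonic and $0<b\leq1$. With respect to $\theta_\BB$, we have $\Delta\rho_0=b/3$ and $\Delta b=-b/3$, so $\Delta\rho_1=0$.\par
For $\mu>0$, the domain $\Omega(\mu\rho_0)$ is bounded and pseudoconvex. By \cite{CY,MY}, it carries a complete K\"ahler-Einstein metric $\theta_\mu=\ddb\varphi_\mu$ with $\det((\varphi_\mu)_{i\bar j})=e^{\varphi_\mu}$. We claim that
\begin{equation}\label{sandwich}
\Phi_{\mu\rho_0}\leq\varphi_\mu\leq\Phi_{\mu\rho_1}\qquad\text{on }\Omega(\mu\rho_1).
\end{equation}
Since $\beta_{\mu\rho_0}\geq\theta_\BB$, formula \eqref{hartogs} and the arithmetic-geometric mean inequality show that $u=e^{(\Phi_{\mu\rho_0}-\varphi_\mu)/3}$ satisfies $\Delta\log u\geq u-1$ with respect to $\theta_\mu$. The lower bound thus follows from Lemma \ref{cutoff}.\par
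For the upper bound, let $0<s<1$. The function $\varphi(\zeta)=\varphi_\mu(s\zeta)+6\log s$ is bounded on $\Omega(\mu\rho_0)$ and solves the same equation as $\varphi_\mu$. As $\Phi_{\mu\rho_1}$ tends to $+\infty$ at the boundary of $\Omega(\mu\rho_1)$, the difference $\varphi-\Phi_{\mu\rho_1}$ has an interior maximum. At that point $0<\ddb\varphi\leq\ddb\Phi_{\mu\rho_1}$, so $\beta_{\mu\rho_1}$ is positive. Its trace with respect to $\theta_\BB$ is $2$, and hence $\beta_{\mu\rho_1}^2\leq\theta_\BB^2$. By \eqref{hartogs}, the maximum is non-positive. Letting $s\to1$ proves \eqref{sandwich}.\par
We now let $\mu\to0$. By \eqref{sandwich}, $\varphi_\mu\to\Phi_0$ locally uniformly on $\BB^2\times\DD$, where $\DD$ is the unit disc. Theorem \ref{schwarz_thm}, applied to the inclusion into a fixed ball, bounds $\theta_\mu$ uniformly from below. Its determinant is locally bounded, so $\theta_\mu$ is also locally bounded from above. The interior $C^{2,\alpha}$ estimate for solutions with bounded Laplacian \cite{Wang} and Schauder theory show that the convergence is locally smooth.\par
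The quotients $(\varphi_\mu-\Phi_0)/\mu$ are locally bounded by \eqref{sandwich}, and they solve linear elliptic equations with smoothly converging coefficients. Along a sequence $\mu\to0$ they therefore converge, locally in $C^2$, to a function $U$ with
\begin{equation*}
\Delta U=U,\qquad\gamma\rho_0\leq U\leq\gamma\rho_1,\qquad\text{where }\gamma=\frac{1+|w|^2}{1-|w|^2}.
\end{equation*}
Here $\Delta$ belongs to the product metric $\ddb\Phi_0$. For this metric $\Delta\gamma=\gamma$, and $|\partial\log\gamma|$ is bounded.\par
The function $v=\rho_1-U/\gamma$ satisfies $0\leq v\leq b$ and $\mathcal Lv=0$, where $\mathcal L=\Delta+2\operatorname{Re}\langle\partial\,\cdot\,,\partial\log\gamma\rangle$. For $\varepsilon>0$ we get $\mathcal L(v-\varepsilon b)=\varepsilon b/3$. By the Omori-Yau maximum principle \cite{Yau_harm}, there is a sequence of points along which $v-\varepsilon b$ tends to its supremum and $\limsup\mathcal L(v-\varepsilon b)\leq0$. Then $b\to0$ along this sequence, so the supremum is zero. As $\varepsilon$ is arbitrary, $v=0$ and $U=\gamma\rho_1$.\par
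By rotational symmetry, $\theta_\mu$ is diagonal at the origin. Along our sequence of $\mu$, its $x\bar x$ entry there is $3-\mu+o(\mu)$ and its $y\bar y$ entry is $3+\mu+o(\mu)$. For the projection to $(\BB^2,\frac23\theta_\BB)$, we conclude that at the origin
\begin{equation*}
\lambda_1+\sum_i\lambda_i=\frac4{3-\mu}+\frac2{3+\mu}+o(\mu)=2+\frac{2\mu}9+o(\mu).
\end{equation*}
This exceeds $2$ for small $\mu$ in the sequence.
\end{proof}

\end{document}
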